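\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{defin}[mydef]{Definition}
\newtheorem{hypothesis}[mydef]{Hypothesis}
\newtheorem{fact}[mydef]{Fact}

\newcommand{\K}{\mathbf{K}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\gea}{\ge_{\K}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\gtp}{\mathbf{tp}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}

\title{On categoricity in three small cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{abstract elementary classes, categoricity, tameness, weak amalgamation, averages}

\begin{document}

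\begin{abstract}
We give a short proof of Vasey's theorem that a tame abstract elementary class with weak amalgamation and coherent sequences, categorical in every cardinal from its L\"owenheim-Skolem-Tarski number $\lambda$ up to (but excluding) $\beth_\omega(\lambda)$, is categorical in all larger cardinals. Amalgamation and arbitrarily large models are derived from the axioms, using Fodor's lemma and averages of filters in place of good frames and the weak diamond. The proof does not need coherent sequences, and it uses categoricity only in $2^\lambda$, $2^{2^\lambda}$, and $(2^{2^\lambda})^+$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A class of structures that is not first-order axiomatizable may have no models beyond some cardinal, and the models it has may fail to amalgamate. One theme of the theory of abstract elementary classes (AECs) is that enough categoricity in small cardinals rules out both defects. The classical example is due to Shelah \cite{sh87}:

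\begin{fact}
Suppose that the cardinals $2^{\aleph_n}$, $n < \omega$, are strictly increasing. Then an $\Ll_{\omega_1,\omega}$ sentence with exactly one model in each $\aleph_n$ has exactly one model in each infinite cardinal.
\end{fact}

Vasey asked whether there is a ZFC theorem of this kind for AECs, with $\beth_\omega$ in the role of $\aleph_\omega$. His main result \cite[5.9]{vasey} gives a positive answer for a wide family, which includes the universal classes:

\begin{fact}\label{vasey-fact}
An $\LS(\K)$-tame AEC $\K$ that has weak amalgamation and coherent sequences, and is categorical in all cardinals of $[\LS(\K), \beth_\omega(\LS(\K)))$, is categorical in all $\mu \ge \LS(\K)$.
\end{fact}

When amalgamation and arbitrarily large models are given, the conclusion follows from an earlier theorem of Grossberg and VanDieren (Fact \ref{gv}). The problem is thus to obtain these two properties. Vasey first finds a non-maximal model of size $\beth_\omega(\LS(\K))$, develops nonsplitting over nicely filtrable models, and builds a good frame in that cardinal. The frame transfer of \cite{boney} and \cite[4.16]{universal} then gives arbitrarily large models. To get amalgamation at a categoricity cardinal, he applies the weak diamond, and then builds and transfers a second frame using the superstability theorem of \cite{bgvv}.

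The closest later work that we know is by Mazari-Armida, Vasey, and Yang \cite{mvy}. They transfer categoricity from $\lambda$ and $\lambda^+$ in $\lambda$-tame AECs with weak amalgamation, but they assume amalgamation, stability, and continuity of splitting in $\lambda$. Their proof also builds a frame and finishes with Fact \ref{gv}. A recent preprint \cite{openai} announces the eventual categoricity conjecture in ZFC. It starts from categoricity above a threshold rather than in small cardinals, and we make no use of it.

Here we prove the following strengthening of Fact \ref{vasey-fact} by a direct argument. \\

\textbf{Theorem \ref{main}.} Let $\K$ be an AEC with weak amalgamation which is $\lambda$-tame, where $\lambda \ge \LS(\K)$. If $\K$ is categorical in $2^\lambda$, $2^{2^\lambda}$, and $(2^{2^\lambda})^+$, then it is categorical in every $\mu \ge 2^{2^\lambda}$. \\

Put $\nu := 2^\lambda$ and $\kappa := 2^\nu$. The proof has three steps.

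\begin{enumerate}
\item If $\K$ is categorical in $2^\theta$ and $M \lea N$ have that size, then all of $N$ embeds back into $M$ over any $\theta$ prescribed elements (Lemma \ref{embed}).
\item The case $\theta = \lambda$ shows that every type over a large model is the average of a filter on at most $\nu$ elements. The case $\theta = \nu$ shows that being the average of a given filter passes to unions of chains (Section \ref{avg-sec}).
\item To extend a type, we average the same filter over the larger model. That average exists by (1) if the model has size $\kappa$, and by induction and (2) if it is bigger (Theorem \ref{extension}).
\end{enumerate}

Amalgamation and the absence of maximal models in $\K_{\ge \kappa}$ both follow at once from (3). We then finish with Fact \ref{gv}, as Vasey does. That fact is the only result on AECs that we quote without proof.

Several ingredients are adapted from earlier work, and we give the sources where they occur. What makes the proof short is that the embedding in (1) applies to a model of the \emph{same} size as $M$. This lets the induction start at the categoricity cardinal $\kappa$, so there is no need to climb to $\beth_\omega(\lambda)$ and come back down. The reader needs only the definition of an AEC and Fodor's lemma.

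\section{Preliminaries}

\subsection{Abstract elementary classes}
See \cite[Chapter 4]{baldwin} for the axioms of an AEC $\K = (K, \lea)$. We write $\|M\|$ for the cardinality of $M$. The notations $\K_\chi$, $\K_{\le \chi}$, $\K_{\ge \chi}$, and $\K_{[\chi, \rho]}$ restrict $\K$ to models of the indicated sizes. \emph{Categorical in $\chi$} means that $\K_\chi$ has exactly one member up to isomorphism. An \emph{embedding} $f : M \to N$ is an isomorphism of $M$ onto some $f[M] \lea N$, and it \emph{fixes} $A$ if it is the identity on $A$. Chains are $\lea$-increasing, not necessarily strictly.

We use the following consequences of the axioms without comment. If $X \subseteq N$ and $|X| + \LS(\K) \le \chi \le \|N\|$, then $X$ is contained in some $M \lea N$ of size $\chi$. If $M, M' \lea N$ and $M \subseteq M'$, then $M \lea M'$. The union of an increasing chain of embeddings is an embedding. If $M \lea N$, then by renaming elements any isomorphism $M \cong M'$ extends to an isomorphism of $N$ onto some $N' \gea M'$.

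\subsection{Types}
Consider triples $(a, M, N)$ with $M \lea N$ and $a \in N$. Take the least equivalence relation that identifies $(a, M, N)$ with $(f(a), M, N')$ whenever $f : N \to N'$ is an embedding fixing $M$. The class of $(a, M, N)$ is the \emph{type} $\gtp(a/M; N)$, and $\gS(M)$ is the set of types over $M$. No amalgamation is assumed in this definition.

For $B \lea M$, the restriction of $\gtp(a/M; N)$ to $B$ is $\gtp(a/B; N)$. An isomorphism $f : M \cong M'$ induces a bijection $p \mapsto f(p)$ from $\gS(M)$ to $\gS(M')$ that commutes with restrictions. For any embedding $f : N \to N'$ and any $M \lea N$,
\begin{equation}\label{invariance}
f(\gtp(a/M; N)) = \gtp(f(a)/f[M]; N').
\end{equation}
In particular, enlarging $N$ does not change a type. If $\|M\| \ge \LS(\K)$, each type over $M$ is realized in an extension of size $\|M\|$. If $a \in M$, then $a$ is the only element that realizes its type over $M$, in any extension of $M$: the generating identifications preserve the property that the first coordinate is $a$.

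For $\lambda \ge \LS(\K)$, we call $\K$ \emph{$\lambda$-tame} if any two distinct types over a model $M$ have distinct restrictions to some $B \lea M$ with $\|B\| \le \lambda$. The definition in \cite{vasey} restricts to subsets of size at most $\lambda$. It implies ours, since such a subset can be enlarged to a model.

\subsection{Weak amalgamation}

\begin{defin}[{\cite[4.11]{universal}}]
$\K$ has \emph{weak amalgamation} if the following holds. Let $M \lea P$, $f : M \to Q$, $a \in P$, and $b \in Q$ satisfy
\begin{equation}\label{same-type}
f(\gtp(a/M; P)) = \gtp(b/f[M]; Q).
\end{equation}
Then there are $M'$ with $M \lea M' \lea P$ and $a \in M'$, a model $Q' \gea Q$, and an embedding $f' : M' \to Q'$ that extends $f$ and sends $a$ to $b$.
\end{defin}

The usual definition is the case where $f$ is an inclusion, and the general case follows by renaming. Shrinking $Q'$, we may take $\|Q'\| \le \|P\| + \|Q\| + \LS(\K)$. The next lemma is essentially \cite[4.14]{universal}; we include its proof.

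\begin{lem}\label{amalg}
Let $\K$ have weak amalgamation and let $\LS(\K) \le \kappa \le \rho$. Assume that for all $M \lea N$ in $\K_{[\kappa, \rho]}$, every type over $M$ extends to a type over $N$. Let $M \lea P$ and $f : M \to Q$, with $M, P, Q \in \K_{[\kappa, \rho]}$. Then $f$ extends to an embedding $h : P \to Q'$ for some $Q' \gea Q$ in $\K_{\le \rho}$. If $a \in P$ and $b \in Q$ satisfy \eqref{same-type}, we can also require $h(a) = b$.
\end{lem}
\begin{proof}
List $P$ as $\seq{a_i : i < \rho}$, allowing repetitions, with $a_0 = a$ if $a$ is given. Starting from $M$, $Q$, $f$, we build continuous chains of models $M_i \lea P$ and $Q_i \in \K_{\le \rho}$, and increasing embeddings $f_i : M_i \to Q_i$, for $i \le \rho$. Take unions at limits. Given stage $i$, the type $f_i(\gtp(a_i/M_i; P))$ extends to a type over $Q_i$. It is therefore realized by some $b_i$ in an extension of $Q_i$ of size at most $\rho$. If $b$ is given, choose $b_0 = b$. Weak amalgamation now provides stage $i + 1$, with $a_i \in M_{i+1}$ and $f_{i+1}(a_i) = b_i$. In the end $M_\rho = P$, and $h := f_\rho$ works.
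\end{proof}

\section{Embeddings from categoricity in a power}

This section uses neither tameness nor weak amalgamation. Shelah showed that categoricity in $\chi = \chi^{<\theta}$ makes extensions in $\K_{\ge \chi}$ elementary for $\Ll_{\infty, \theta}$ \cite[IV.1.12(1)]{shelah-aec}. The pressing-down argument below is modeled on his proof, as we recall it, and we claim no novelty for the method.

\begin{lem}[Embedding]\label{embed}
Let $\K$ be an AEC categorical in $\chi := 2^\theta$, where $\theta \ge \LS(\K)$. Let $M, C \lea N$ with $\|C\| \le \chi \le \|M\|$, and let $A \subseteq M \cap C$ with $|A| \le \theta$. Then there is an embedding $f : C \to M$ fixing $A$.
\end{lem}
\begin{proof}
Choose $M' \lea M$ of size $\chi$ containing $A$, and then $N' \lea N$ of size $\chi$ containing $M' \cup C$. It suffices to embed $N'$ into $M'$ while fixing $A$.

Build a continuous chain $\seq{M_i : i < \chi^+}$ in $\K_\chi$ and isomorphisms $g_i : N' \cong M_{i+1}$ with $g_i[M'] = M_i$. This can be done because each $M_i$ is isomorphic to $M'$, by categoricity.

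Since $\theta^+ \le \chi$, the ordinals $i < \chi^+$ of cofinality $\theta^+$ form a stationary set. For each such $i$ there is $j < i$ with $g_i[A] \subseteq M_j$. By Fodor's lemma, a single $j$ works for $\chi^+$ many $i$. There are at most $\chi^\theta = \chi$ functions from $A$ to $M_j$, so $g_i \rest A = g_k \rest A$ for some $i < k$. Now
\[
g_i[N'] = M_{i+1} \lea M_k = g_k[M'],
\]
so $g_k^{-1} \circ g_i$ embeds $N'$ into $M'$ and fixes $A$.
\end{proof}

\section{Supports and averages}\label{avg-sec}

We now describe types by data of bounded size. Weak amalgamation is still not needed.

\begin{hypothesis}\label{hyp}
$\K$ is an AEC, $\lambda \ge \LS(\K)$, $\nu = 2^\lambda$, and $\kappa = 2^\nu$. The class $\K$ is $\lambda$-tame and is categorical in $\nu$ and in $\kappa$.
\end{hypothesis}

We assume this throughout the section, and call a model \emph{small} if its size is at most $\lambda$. The following is the notion of coheir used in \cite{makkai-shelah, boney-grossberg}, with a set as its base.

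\begin{defin}
For $p \in \gS(M)$ and small $B \lea M$, let
\[
R(p, B) := \{a \in M : \gtp(a/B; M) = p \rest B\}.
\]
A set $A \subseteq M$ \emph{supports} $p$ if it meets $R(p, B)$ for every small $B \lea M$.
\end{defin}

The set $R(p, B)$ shrinks as $B$ grows, and any $\lambda$ small submodels of $M$ lie in a single one. The next proof exploits this by collecting witnesses, as does the local character argument for splitting in \cite[4.6]{vasey}.

\begin{lem}[Small supports]\label{support}
Let $p \in \gS(M)$.
\begin{enumerate}
\item If a union of at most $\lambda$ sets supports $p$, then one of these sets does.
\item If $\|M\| \ge \nu$, then some set of size at most $\nu$ supports $p$.
\end{enumerate}
\end{lem}
\begin{proof} \
\begin{enumerate}
\item If each set $X_i$ misses some $R(p, B_i)$, take a small $B \lea M$ containing all the $B_i$. Then $\bigcup_i X_i$ misses $R(p, B)$.

\item We first show that a model $M$ of size at least $\nu$ supports every $p \in \gS(M)$. Write $p = \gtp(c/M; N)$ and let $B \lea M$ be small. Take a small $C \lea N$ containing $B \cup \{c\}$. Lemma \ref{embed} with $\theta = \lambda$ gives $f : C \to M$ fixing $B$, and then $f(c) \in R(p, B)$.

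Now suppose that no set of size at most $\nu$ supports $p$. Then we can choose a chain $\seq{M_n : n < \omega}$ of models $M_n \lea M$ of size $\nu$, and small models $B_n \lea M_{n+1}$, such that $M_n$ misses $R(p, B_n)$. The union $M_\omega$ has size $\nu$, so it supports $p \rest M_\omega$ by the previous paragraph. By (1), some $M_n$ supports $p \rest M_\omega$. This contradicts the choice of $B_n$. \qedhere
\end{enumerate}
\end{proof}

The next definition is the analogue of the first-order average along an ultrafilter \cite[\S VII.4]{shelah-fo}. In our setting the existence of averages has to be proved.

\begin{defin}
A \emph{filter in $M$} is a proper filter $F$ on a set $A \subseteq M$ with $|A| \le \nu$. We call $A$ its \emph{domain}. A type $p \in \gS(M)$ is an \emph{average of $F$ over $M$} if $A \cap R(p, B) \in F$ for every small $B \lea M$.
\end{defin}

\begin{lem}\label{basic}
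Every type over a model $M$ of size at least $\nu$ is an average of some filter in $M$. Moreover, if $p$ is an average over $M$ of a filter $F$ with domain $A$, then:
\begin{enumerate}
\item $p$ is the only average of $F$ over $M$.
\item If $A \subseteq M'$ and $f : M' \to M$ is an embedding fixing $A$, then $f^{-1}(p \rest f[M'])$ is the average of $F$ over $M'$. In particular, if $A \subseteq M' \lea M$, that average is $p \rest M'$.
\item Any $b \in M$ that realizes $p$ belongs to $A$.
\end{enumerate}
\end{lem}
\begin{proof}
Given $p \in \gS(M)$, let $A$ be a support of size at most $\nu$. The sets $A \cap R(p, B)$ are nonempty and downward directed. They generate a proper filter on $A$, of which $p$ is an average.

For (1), let $q$ be another average. For each small $B \lea M$, the sets $R(p, B)$ and $R(q, B)$ meet, so $p \rest B = q \rest B$. By tameness, $p = q$.

For (2), put $p' := f^{-1}(p \rest f[M'])$. Since $f$ fixes $A$, equation \eqref{invariance} gives $A \cap R(p', B) = A \cap R(p, f[B])$ for each small $B \lea M'$.

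For (3), take a small $B \lea M$ containing $b$. Then $R(p, B) = \{b\}$, and this set meets $A$.
\end{proof}

The last lemma of the section handles limit stages. Its proof moves a small model into an earlier member of the chain, as in VanDieren's uniqueness argument for nonsplitting extensions \cite[\S I.4]{vandieren}.

\begin{lem}[Continuity]\label{continuity}
Let $\delta$ be a limit ordinal and $\seq{N_i : i \le \delta}$ a continuous chain in $\K_{\ge \kappa}$. Let $F$ be a filter in $N_0$ and let $q \in \gS(N_\delta)$. If $q \rest N_i$ is the average of $F$ over $N_i$ for all $i < \delta$, then $q$ is the average of $F$ over $N_\delta$.
\end{lem}
\begin{proof}
Let $A$ be the domain of $F$ and let $B \lea N_\delta$ be small. We must show that $A \cap R(q, B) \in F$. If $\cf(\delta) > \lambda$, then $B \lea N_i$ for some $i < \delta$, and we are done.

Assume $\cf(\delta) \le \lambda$. By Lemma \ref{support}(2), $q$ has a support of size at most $\nu$. By Lemma \ref{support}(1), its intersection $A'$ with some $N_i$, $i < \delta$, is still a support. Take $C \lea N_\delta$ of size at most $\nu$ containing $A \cup A' \cup B$. Lemma \ref{embed} with $\theta = \nu$ gives $f : C \to N_i$ fixing $A \cup A'$.

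Since $A'$ supports $q$ and some small model contains $B \cup f[B]$, there is $c \in A'$ that lies in both $R(q, B)$ and $R(q, f[B])$. Let $a \in A \cap R(q, f[B])$. As $f$ fixes $a$ and $c$, computing types in $N_\delta$ we get
\[
f(\gtp(a/B)) = \gtp(a/f[B]) = \gtp(c/f[B]) = f(\gtp(c/B)).
\]
Hence $\gtp(a/B) = \gtp(c/B) = q \rest B$. Thus $A \cap R(q, B)$ contains $A \cap R(q, f[B])$, and the latter set is in $F$ because $f[B] \lea N_i$.
\end{proof}

\section{Extension and the main theorem}

We now show that averages persist in all extensions. The induction step is the standard direct limit construction for a chain of types (see \cite[11.5]{baldwin}), which also underlies the frame transfer in \cite{boney, universal}. The induction hypothesis supplies the amalgamation that this construction needs, which is why we do not have to assume coherent sequences.

\begin{thm}[Extension]\label{extension}
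Assume Hypothesis \ref{hyp} and that $\K$ has weak amalgamation. Let $M \lea N$ be in $\K_{\ge \kappa}$. Then:
\begin{enumerate}
\item Every filter in $M$ that has an average over $M$ has an average over $N$.
\item Every type over $M$ extends to a type over $N$.
\end{enumerate}
\end{thm}
\begin{proof}
For a given pair $M \lea N$, (1) implies (2). Indeed, by Lemma \ref{basic} a type over $M$ is the average of some filter, and the average of that filter over $N$ restricts to it.

We prove (1) by induction on $\theta := \|N\|$. Let $F$ have domain $A$ and average $p$ over $M$. By Lemma \ref{basic}(2), we may shrink $M$ and assume that $\|M\| = \kappa$.

Suppose first that $\theta = \kappa$. Lemma \ref{embed} gives an embedding $N \to M$ fixing $A$, so $F$ has an average over $N$ by Lemma \ref{basic}(2).

Now suppose that $\theta > \kappa$. By the induction hypothesis, (2) holds for models of size less than $\theta$, so Lemma \ref{amalg} applies to every $\rho \in [\kappa, \theta)$. Fix a continuous chain $\seq{N_i : i \le \theta}$ with $N_0 = M$, $N_\theta = N$, and $\|N_i\| \le \kappa + |i|$. We build a continuous chain $\seq{Q_i : i \le \theta}$ with $\|Q_i\| \le \kappa + |i|$, increasing embeddings $f_i : N_i \to Q_i$, and one element $b \in Q_0$, such that for every $i \le \theta$ the type
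\[
r_i := f_i^{-1}\bigl(\gtp(b/f_i[N_i]; Q_i)\bigr)
\]
is the average of $F$ over $N_i$. This suffices, since $r_\theta$ is then the average over $N$.

\begin{itemize}
\item For $i = 0$, write $p = \gtp(b/M; Q_0)$ with $Q_0 \in \K_\kappa$, and let $f_0$ be the inclusion.

\item At a limit $i \le \theta$, take unions. Then $r_i \rest N_j = r_j$ for all $j < i$, so $r_i$ is the average of $F$ by Lemma \ref{continuity}.

\item Given stage $i < \theta$, put $\rho := \kappa + |i| < \theta$. By the induction hypothesis, $F$ has an average $q$ over $N_{i+1}$. Write $q = \gtp(a/N_{i+1}; P)$ with $P \in \K_{\le \rho}$. By Lemma \ref{basic}(1) and (2), $q \rest N_i = r_i$, that is,
\[
f_i(\gtp(a/N_i; P)) = \gtp(b/f_i[N_i]; Q_i).
\]
Lemma \ref{amalg} extends $f_i$ to $h : P \to Q_{i+1}$, where $Q_i \lea Q_{i+1} \in \K_{\le \rho}$ and $h(a) = b$. Let $f_{i+1} := h \rest N_{i+1}$. Then $r_{i+1} = q$ by \eqref{invariance}. \qedhere
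\end{itemize}
\end{proof}

\begin{cor}\label{structure}
Assume Hypothesis \ref{hyp} and that $\K$ has weak amalgamation. Then $\K_{\ge \kappa}$ has amalgamation and joint embedding. If $\K_{\kappa^+} \neq \emptyset$, then $\K_{\ge \kappa}$ has no maximal models, and so $\K$ has arbitrarily large models.
\end{cor}
\begin{proof}
Amalgamation follows from Theorem \ref{extension}(2) and Lemma \ref{amalg}. Any two models in $\K_{\ge \kappa}$ have isomorphic submodels of size $\kappa$, and amalgamating over these gives joint embedding.

Assume $\K_{\kappa^+} \neq \emptyset$. Then some model of size $\kappa$ has a proper extension, so by categoricity they all do. Given $N \in \K_{\ge \kappa}$, take $M \lea N$ of size $\kappa$ and $p = \gtp(c/M; M')$ with $c \notin M$. No element of $M$ realizes $p$. Write $p$ as the average of a filter $F$ in $M$, and let $\gtp(d/N; N')$ be the average of $F$ over $N$. Then $d$ realizes $p$, so $d \notin M$. In particular $d$ is not in the domain of $F$, so $d \notin N$ by Lemma \ref{basic}(3). Thus $N'$ is a proper extension of $N$. Strictly increasing continuous chains now give arbitrarily large models.
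\end{proof}

We have reached the setting of the theorem of Grossberg and VanDieren:

\begin{fact}[{\cite[6.3]{gv}}]\label{gv}
Suppose that an AEC $\K'$ has amalgamation, joint embedding, and arbitrarily large models, and is $\LS(\K')$-tame. Then categoricity in both $\LS(\K')$ and $\LS(\K')^+$ implies categoricity in every $\mu \ge \LS(\K')$.
\end{fact}

\begin{thm}\label{main}
Let $\K$ be an AEC with weak amalgamation which is $\lambda$-tame, where $\lambda \ge \LS(\K)$. If $\K$ is categorical in $2^\lambda$, $2^{2^\lambda}$, and $(2^{2^\lambda})^+$, then it is categorical in every $\mu \ge 2^{2^\lambda}$.
\end{thm}
\begin{proof}
Hypothesis \ref{hyp} holds with $\kappa = 2^{2^\lambda}$. The class $\K' := \K_{\ge \kappa}$ is an AEC with $\LS(\K') = \kappa$. Types over its models are the same in $\K'$ as in $\K$. It is $\kappa$-tame, because a small submodel separating two types can be enlarged to one of size $\kappa$. By Corollary \ref{structure}, $\K'$ has amalgamation, joint embedding, and arbitrarily large models. It is categorical in $\kappa$ and $\kappa^+$, so Fact \ref{gv} applies.
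\end{proof}

In particular we recover Fact \ref{vasey-fact}, with one hypothesis fewer:

\begin{cor}
Let $\K$ be an $\LS(\K)$-tame AEC with weak amalgamation. If $\K$ is categorical in all cardinals of $[\LS(\K), \beth_\omega(\LS(\K)))$, then it is categorical in all $\mu \ge \LS(\K)$.
\end{cor}
\begin{proof}
Put $\lambda := \LS(\K)$. The interval contains the three cardinals of Theorem \ref{main}, which therefore covers every $\mu \ge 2^{2^\lambda}$. The remaining $\mu$ lie in the interval.
\end{proof}

We end with the application to universal sentences, which sharpens \cite[5.10]{vasey}.

\begin{cor}
Let $n < \omega$. A universal $\Ll_{\omega_1, \omega}$ sentence categorical in $\beth_{n+1}$, $\beth_{n+2}$, and $\beth_{n+2}^+$ is categorical in every $\mu \ge \beth_{n+2}$. In particular, if it is categorical in all sufficiently large cardinals below $\beth_\omega$, then it is categorical in every $\mu \ge \beth_\omega$.
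\end{cor}
\begin{proof}
The models of the sentence, in its countable vocabulary and ordered by substructure, form an AEC with L\"owenheim-Skolem-Tarski number $\aleph_0$ that is closed under substructures. Elements $a$ and $b$ with the same type over $M$ have the same quantifier-free type over $M$. If they have the same quantifier-free type, then $a \mapsto b$ extends to an isomorphism, fixing $M$, between the structures generated by $M \cup \{a\}$ and $M \cup \{b\}$. This isomorphism witnesses both equality of types and weak amalgamation. Types are thus quantifier-free types, so the class is $\lambda$-tame for every infinite $\lambda$. Apply Theorem \ref{main} with $\lambda = \beth_n$.
\end{proof}

\end{document}
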